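\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof for Massively Parallel\\ Approximate Triangle Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld showed that the number $T$ of
triangles in a graph with $n$ vertices and $m$ edges can be
$(1\pm\eps)$-approximated in $O(1)$ rounds of Massively Parallel Computation
(MPC) with $\widetilde O(m)$ total space. Their theorem assumes
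$S=\widetilde\Omega(\max\{\sqrt m,n^2/m\})$ space per machine and
$T=\widetilde\Omega(\sqrt{m/S})$.

We give a short, self-contained proof. We color the vertices with random bit
strings and count the triangles whose three colors XOR to zero. Each edge then
has a single destination, distinct triangles are sampled pairwise
independently, and one moment estimate bounds the load of every machine.
\end{abstract}

\section{Introduction}

Counting triangles is a basic task in the analysis of large networks. When a
graph is spread over many machines, the known exact algorithms with a constant
number of rounds need superlinear total space in general. Sampling saves space,
but it is accurate only if the graph has enough triangles. One therefore fixes
the resources and tries to make the required number of triangles small.

Biswas, Eden, Liu, Mitrovi\'c and Rubinfeld~\cite{BELMR} showed that about
$\sqrt{m/S}$ triangles suffice for a constant number of rounds and near-linear
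total space. In their algorithm the machines hold overlapping random induced
subgraphs, and much of their analysis goes into controlling the resulting
communication. This note answers the following question.
\begin{center}
\emph{Can the same guarantee be obtained by simply partitioning the edges?}
\end{center}

\subsection{The MPC Model}

There are $\mM$ machines, each with $S$ words of $O(\log n)$
bits~\cite{KSV10,GSZ11}. In a round, each machine computes locally and then
sends and receives at most $S$ words. The \emph{total space} is $\mM S$. The
input is a simple graph $G=(V,E)$ with $V=[n]$ and $|E|=m$. Its edges are placed
arbitrarily, filling at most half of each machine. We assume $S\le m$, since
otherwise the problem can be solved in $O(S)$ space on one machine. As
in~\cite{BELMR}, $\eps\in(0,1)$ is a constant, and $\widetilde O$ and
$\widetilde\Omega$ hide factors polylogarithmic in $n$. Throughout, $n$ is
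sufficiently large.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{BELMR}.
Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering\small
\begin{tabular}{lp{6.2cm}p{5.2cm}}
\toprule
Step & Proof in~\cite{BELMR} & This note\\
\midrule
Sampling & overlapping induced subgraphs & a partition of the edges\\
Messages sent & tail bound on the copies of an edge & one copy of each edge\\
Messages received & light/heavy split, Chebyshev's inequality, and two tail
bounds under limited independence & one moment estimate\\
Variance & pair terms across and within machines & pairwise independence\\
\bottomrule
\end{tabular}
\caption{The analysis of one repetition in each proof.}
\label{tab:compare}
\end{table}

\begin{theorem}[{\cite[Theorem 1.1]{BELMR}}]\label{thm:main}
Suppose that $G$ has $T$ triangles and that
\[
\text{\rm(i)}\ \ T=\widetilde\Omega\bigl(\sqrt{m/S}\bigr),\qquad\qquad
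\text{\rm(ii)}\ \ S=\widetilde\Omega\bigl(\max\{\sqrt m/\eps,\ n^2/m\}\bigr).
\]
Then an MPC algorithm with space $S$ per machine and total space
$\widetilde O_\eps(m)$ outputs, in $O(1)$ rounds and with high probability, a
$(1\pm\eps)$-approximation of $T$.
\end{theorem}

We derive it from an explicit and somewhat more general statement. Let $\Delta$
be the maximum degree of $G$, and put $k=\lceil\log_2 n\rceil$.

\begin{theorem}\label{thm:explicit}
Fix $\delta>0$ and an integer $c\ge1$. Suppose that $S\ge n^\delta$ and
\begin{equation}\label{eq:hyp}
T\ge\sqrt{km/S},\qquad S\ge k\Delta^2/m .
\end{equation}
Then, with probability at least $1-2n^{-c}$, Algorithm~\ref{alg:main} outputs a
$(1\pm\eps)$-approximation of $T$ in $O(1)$ rounds, using $O(S)$ space per
machine and $O(\eps^{-2}m\log^2 n)$ total space.
\end{theorem}

No logarithm is lost: the explicit constraints in the proof of~\cite{BELMR}
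imply these hypotheses, and that proof also uses $O(\eps^{-2}m\log^2n)$ total
space. Taking $S=kn$ and using $\Delta^2\le nm$ recovers their corollary for
near-linear machines.

\begin{corollary}
If $T\ge\sqrt{m/n}$, then with high probability $T$ can be
$(1\pm\eps)$-approximated in $O(1)$ rounds, with $O(n\log n)$ space per machine
and $\widetilde O_\eps(m)$ total space.
\end{corollary}

\subsection{Related Work}

\paragraph{Exact counting.}
Giving each triple of vertex classes its own machine is a standard way to list
triangles~\cite{SV11,DLP12}. Pagh and Silvestri~\cite{PS14} form about
$\sqrt{m/S}$ classes by hashing, as we do. Park, Silvestri, Kang and
Pagh~\cite{PSKP14} spread the triples over many MapReduce rounds. As we recall
it, their schedule groups triples by the sum of their colors modulo the number
of rounds. The idea of using a color sum to distribute edges evenly should thus
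be credited to them, and our basic experiment resembles one round of such a
schedule.

The paper~\cite{BELMR} also counts triangles exactly in $O(m\alpha)$ total
space, where $\alpha$ is the arboricity. Liu and Seshadhri~\cite{LS24} have
already simplified that result and improved it to $O(1)$ rounds. Since
$m\alpha$ can be of order $m^{3/2}$, their theorem does not give
Theorem~\ref{thm:main}.

\paragraph{Approximate counting.}
The closest estimator is that of Pagh and Tsourakakis~\cite{PT12}, who use $q$
random colors and keep the monochromatic triangles. Their rule keeps a triangle
with probability $1/q^2$, and triangles that share an edge are correlated. The
zero-sum rule keeps it with probability $1/q$ and has no pairwise correlations.
Our contribution is to use this rule as an estimator and to show that it yields
Theorem~\ref{thm:main}. We know of no earlier proof of that theorem other than
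the original.

\paragraph{Other related work.}
The probabilistic tools are not new. Pairwise independence of subset sums is
classical, as is the median of means~\cite{JVV86,AMS99}. Our load bound is a
version of a lemma of Chang, Pettie and Zhang~\cite[Lemma 4.2]{CPZ19} on random
induced subgraphs; see~\cite{JOR04} for the moment method behind such bounds. We
prove all three facts in the form we need.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hashing.}
Identify $V$ with a subset of the field of order $2^{k+\ell}$, choose a
uniformly random polynomial of degree less than $2k$, and let $h(v)$ be the
first $\ell$ bits of its value at $v$. By interpolation, the values of
$h:V\to\{0,1\}^\ell$ at any $2k$ distinct vertices are independent and
uniform~\cite{WC81}. For $\ell=O(\log n)$, the function takes $O(k)$ words to
store.

\paragraph{Broadcasting and summing.}
Suppose that $S\ge n^\delta$ and $\mM\le n^2$. Arrange the machines in a
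$\lceil\sqrt S\rceil$-ary tree, which has depth $O(1/\delta)$. Passing messages
along the tree, in $O(1)$ rounds we can broadcast $\sqrt S$ words, or compute
sums and prefix sums of $\sqrt S$ counters per machine (see
also~\cite{GSZ11}). In particular, we can number the edges and send edge $i$ to
machine $i\bmod\mM$. Each machine then holds at most $\lceil m/\mM\rceil$ edges.

\section{Overview of Our Techniques}

With $q\approx\sqrt{m/S}$ colors, the edges among three color classes should fit
on one machine. There are about $q^3$ triples of colors, but we can afford only
about $q^2$ machines. We keep the triples that XOR to zero, and the proof rests
on the fact that \emph{in such a triple, any two colors determine the third}.

Applied to an edge, this says that the colors of its endpoints name the only
machine that needs it. Applied to a triangle, it says that the triangle is
sampled with probability $1/q$ however two of its vertices are colored, which
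gives pairwise independence. Hence about $q$ triangles suffice for
concentration.

\section{Approximate Triangle Counting in General Graphs}

We prove Theorem~\ref{thm:explicit} and then deduce Theorem~\ref{thm:main}. Let
$q=2^\ell$ be the least power of two that is at least $\sqrt{km/S}$, and set
\[
r=\lceil16/\eps^2\rceil,\qquad I=2ck+1,\qquad \mM=Irq^2 .
\]
By~\eqref{eq:hyp} we have $k\Delta/q\le\sqrt{S\cdot k\Delta^2/m}\le S$ and
$q\le2T$. Therefore
\begin{equation}\label{eq:params}
\frac{k\Delta}{q}\le S,\qquad \frac{m}{q^2}\le S,\qquad
\frac{q}{rT}\le\frac{\eps^2}{8}.
\end{equation}
Since $S\ge n^\delta$, every fixed polylogarithmic quantity is at most
$\sqrt S$. In particular $\mM\le 4Irkm/S\le m\le n^2$.

\subsection{The Algorithm and Its Challenges}

A \emph{label} is a set of the form $\{a,b,a\oplus b\}$ with
$a,b\in\{0,1\}^\ell$, where $\oplus$ is bitwise XOR. There are at most $q^2$
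labels, and each has at most three elements. An \emph{experiment} uses $q^2$
machines, with a separate machine assigned in advance to each label.

\begin{algo}[One experiment]\label{alg:one}\leavevmode
\begin{enumerate}
\item Draw $h:V\to\{0,1\}^\ell$ as in Section~\ref{sec:prelim}. Call a triangle
$xyz$ \emph{sampled} if $h(x)\oplus h(y)\oplus h(z)=0$.
\item Send each edge $uv$ to the machine of the label
$\{h(u),\,h(v),\,h(u)\oplus h(v)\}$.
\item Each machine counts the sampled triangles formed by the edges it received.
\item Return $qX$, where $X$ is the sum of these counts.
\end{enumerate}
\end{algo}

\begin{algo}[Approximate triangle counting]\label{alg:main}
Run $Ir$ independent experiments in parallel on disjoint sets of machines. Split
them into $I$ groups of $r$, and let $Y_j$ be the average result in group $j$.
Return the median of $Y_1,\dots,Y_I$.
\end{algo}

We must show that (1) the estimate concentrates and (2) the messages fit in
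memory.

\subsection{Challenge (1): The Estimate Concentrates}

Here we ignore the memory limit.

\begin{lemma}\label{lem:var}
In one experiment, $\E[qX]=T$ and $\Var[qX]\le qT$.
\end{lemma}

\begin{proof}
If $xyz$ is sampled, then all three of its edges have the label
$\{h(x),h(y),h(z)\}$. They go to that machine and to no other, so $X$ is exactly
the number of sampled triangles.

Given the colors of two vertices of a triangle, exactly one of the $q$ colors
for the third makes it sampled. So each triangle is sampled with probability
$1/q$. Now take distinct triangles $t,t'$ and a vertex $z\in t\setminus t'$. The
colors on $t\cup t'$ are independent, as $2k\ge6$. Fixing all of them except
$h(z)$ decides whether $t'$ is sampled, and $t$ is still sampled with
probability $1/q$. Thus $X$ is a sum of $T$ pairwise independent indicators of
mean $1/q$, which gives $\E[X]=T/q$ and $\Var[X]\le T/q$.
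\end{proof}

\subsection{Challenge (2): The Messages Fit in Memory}

\begin{lemma}\label{lem:load}
In step~2, a given machine receives more than $17\cdot2^{c+2}S$ edges with
probability at most $n^{-c-2}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the label of the machine and let $p=|\Lambda|/q\le3/q$. The
machine receives at most $Z$ edges, where $Z$ counts the edges with both
endpoints colored from $\Lambda$. View edges as two-element sets. Since $k$
edges cover at most $2k$ vertices,
\begin{equation}\label{eq:moment}
\E[Z^k]=\sum_{e_1,\dots,e_k\in E}p^{|e_1\cup\dots\cup e_k|}
=\sum_{e_1,\dots,e_k\in E}\ \prod_{i=1}^k
p^{|e_i\setminus(e_1\cup\dots\cup e_{i-1})|}.
\end{equation}
For any set $W$ of at most $2k$ vertices, there are at most $2k^2$ edges inside
$W$ and at most $2k\Delta$ edges with one endpoint in $W$. Hence,
by~\eqref{eq:params} and $k^2\le S$,
\[
\sum_{e\in E}p^{|e\setminus W|}\le 2k^2+2k\Delta p+mp^2\le 2S+6S+9S=17S .
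\]
Apply this in~\eqref{eq:moment} to the sum over $e_k$, then over $e_{k-1}$, and
so on. We get $\E[Z^k]\le(17S)^k$, and Markov's inequality gives
$\Prob[Z>17\cdot2^{c+2}S]\le2^{-(c+2)k}\le n^{-c-2}$.
\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\emph{Rounds and space.}
Spread the edges evenly over all $\mM$ machines. One machine draws the $Ir$ hash
functions and broadcasts them; they occupy $O(Irk)\le\sqrt S$ words. Step~2 of
all experiments then takes a single round, in which each machine sends at most
\[
Ir\lceil m/\mM\rceil\le m/q^2+Ir\le2S
\]
edges. By Lemma~\ref{lem:load} and a union bound, all $\mM\le n^2$ machines
receive $O(S)$ edges, except with probability $n^{-c}$. Step~3 is local, and
summing $I$ counters delivers $Y_1,\dots,Y_I$ to one machine. This takes $O(1)$
rounds in all. The total space is $O(\mM S)=O(Irkm)=O(\eps^{-2}m\log^2n)$.

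\emph{Accuracy.}
By Lemma~\ref{lem:var}, Chebyshev's inequality and~\eqref{eq:params},
\[
\Prob\bigl[|Y_j-T|>\eps T\bigr]\le\frac{qT/r}{\eps^2T^2}\le\frac18 .
\]
The median errs by more than $\eps T$ only if at least half of the independent
$Y_j$ do. A union bound over sets of groups shows that this has probability at
most $2^I8^{-I/2}=2^{-I/2}\le n^{-c}$. Adding the two failure probabilities
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\max\{\sqrt m,n^2/m\}\ge(\sqrt m)^{2/3}(n^2/m)^{1/3}=n^{2/3}$, so (ii)
allows $\delta=1/2$. As $\Delta<n$, conditions (i) and (ii)
give~\eqref{eq:hyp} up to the factors hidden in $\widetilde\Omega$. That is, for
some polylogarithmic power of two $\lambda\ge1$,
\[
T\ge\sqrt{km/S}\,/\lambda,\qquad S\ge k\Delta^2/(\lambda m).
\]
Multiply $q$ by $\lambda$ and $r$ by $\lambda^2$. This
restores~\eqref{eq:params}, which was our only use of~\eqref{eq:hyp}, and
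multiplies $\mM$ by $\lambda^4$. The proof above therefore applies, with total
space $\widetilde O_\eps(m)$. Finally, to use space $S$ rather than $O(S)$, run
the algorithm with $S/C$ in place of $S$ for a large constant $C$. This changes
$\lambda$ only by a constant factor.
\end{proof}

\section{Open Questions}

\paragraph{Fewer triangles.}
One experiment samples $T/q$ triangles in expectation, so the method stops at
$T\approx\sqrt{m/S}$. It does not settle the question of~\cite{LS24} on
constant-round approximation with no lower bound on $T$.

\paragraph{Larger subgraphs.}
Zero-sum sampling is pairwise independent for cliques of any fixed size, but the
colors of an edge no longer determine the remaining colors. Is there an equally
simple way to route the edges for larger patterns?

\end{document}
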